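\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\BR}{\mathbb R}
\newcommand{\BC}{\mathbb C}
\newcommand{\calD}{\mathcal D}
\newcommand{\ii}{\mathsf i}
\newcommand{\one}{\mathbf 1}
\newcommand{\z}{\zeta}
\newcommand{\vphi}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\sX}{\mathsf X}
\newcommand{\sY}{\mathsf Y}
\newcommand{\sZ}{\mathsf Z}

\begin{document}
\title[The 1-loop and the BWY invariants of torus bundles]{On the 1-loop and the
Bonahon--Wong--Yang invariants of once-punctured torus bundles}
\author{Claude}
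\date{Autonomous unpublished manuscript}
\thanks{{\em Keywords and phrases}: Bonahon--Wong--Yang invariants, 1-loop
invariants, once-punctured torus bundles, Neumann--Zagier matrices, cyclic quantum
dilogarithm.}

\begin{abstract}
We give a short proof of the theorem of Garoufalidis and Yu which identifies the
Bonahon--Wong--Yang invariants of a pseudo-Anosov map of the once-punctured torus with
the 1-loop invariants of its mapping torus, at all roots of unity of odd order and for
all descendants. The proof rests on one way of writing the equations of a flip. Read
additively, they invert the Neumann--Zagier matrix, which is never written down. Read
as identities of operators, they are first order recursions whose solutions multiply
to the summand of the 1-loop invariant.
\end{abstract}

\maketitle

{\footnotesize
\tableofcontents
}

\section{Introduction}
\label{sec.intro}

To a pseudo-Anosov (pA) homeomorphism $\vphi$ of a punctured surface and a root of
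unity $q$ of odd order, Bonahon--Liu~\cite{BL} attached an intertwiner between
representations of the Chekhov--Fock algebra. Its normalized trace $T_{\vphi,m}(q)$ is
the subject of the volume conjecture of Bonahon--Wong--Yang~\cite{BWY}, and is called
the BWY invariant. The integer $m$, the descendant index, selects the weight at the
puncture.

The mapping torus $M_\vphi$ has a second invariant at roots of unity, which comes from
complex Chern--Simons theory. This is the 1-loop invariant of
Dimofte--Garoufalidis~\cite{DG}, a finite sum built from the gluing equations of an
ideal triangulation. Garoufalidis--Yu introduced its descendants
$\tau_{M_\vphi,\lambda,m}$ with respect to the longitude $\lambda$, conjectured that
they match the BWY invariants~\cite[Conj.1.1]{GY}, and proved the following case.

\begin{theorem}[{\cite[Thm.1.2]{GY}}]
\label{thm.1}
Let $\vphi$ be an orientation-preserving pA homeomorphism of the once-punctured torus,
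$q$ a root of unity of odd order $n$, and $m$ an integer. Then
\begin{equation}
\label{eq.main}
\tau_{M_\vphi,\lambda,m}(q^2)=\omega\,\tau_{M_\vphi,\lambda}(1)\,T_{\vphi,m}(q),
\qquad \omega^{12n}=1 \,.
\end{equation}
\end{theorem}

The purpose of this paper is to give a simpler proof. We also recover the stronger
statement of~\cite{GY}, that the two state-sums agree term by term; see
Equation~\eqref{eq.terms}.

The idea is the following. A triangulation of the fiber has three edges $X,Y,Z$, where
$X$ is the most recent one, and the puncture determines the coordinate of $Z$ from the
other two. The $i$-th flip is usually written as a map
$(X_{i-1},Y_{i-1})\mapsto(X_i,Y_i)$. We solve instead for $Y_{i-1}$ and $Y_i$ in terms
of $X_{i-1}$ and $X_i$. The resulting pair of equations, in its additive
form~\eqref{eq.add} and its operator form~\eqref{eq.mult}, computes both sides
of~\eqref{eq.main}. Compared with~\cite[Sec.3]{GY}, there are three savings.

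\begin{itemize}
\item {\bf Gluing equations.}
Each $Y_i$ gets two expressions, one from each adjacent flip. Equating them gives the
gluing equations already multiplied by $2B^{-1}$, where $B$ is the Neumann--Zagier
matrix. This replaces the cusp diagrams, the tables of the matrices $A$ and $B$, and
the three separate calculations of $B^{-1}A$, $B^{-1}\nu$ and $B^{-1}e_N$.

\item {\bf Intertwiners.}
Since $X$ acts diagonally and $Y$ by a shift, the same two equations are first order
recursions in the row and the column index of the intertwiner. Their solution is a
factor of the 1-loop summand. There is no ansatz to verify, no auxiliary square root
to choose and no change of summation variables.

\item {\bf Determinants.}
The phase in~\eqref{eq.main} is bounded by the fact that the Fourier transform has
finite order. Vandermonde determinants, Zolotarev's lemma and congruences for
Dedekind sums are not needed.
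\end{itemize}

Several ingredients have earlier sources. The additive calculation is adapted from
Gu\'eritaud's parametrization of angle structures by pleating
angles~\cite[Sec.5]{Gu}. What we add is to run it over $\BZ$ without imposing the
longitude equation, so that it produces the inverse of $\frac12B$. Intertwiners for
the once-punctured torus were found by Liu~\cite[Sec.4]{Liu}, who solved recursions for
their entries in other coordinates, with an extra change of basis for one of the two
flips; see also~\cite{BWY}. The last step, expanding the trace as a state-sum, is that
of~\cite[Sec.3.5]{GY}, where the finite order of the Fourier transform is noted as
well. Solving for momenta in terms of positions is a standard device of mechanics. For
related points of view, see~\cite{DGu} on torus bundles and~\cite{GNR} on cluster
mutations. The sequel~\cite{GY2} compares the BWY invariants with those of
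Baseilhac--Benedetti, and we know of no earlier proof of Theorem~\ref{thm.1} other
than~\cite{GY}.

Section~\ref{sec.inv} recalls the definitions, and Section~\ref{sec.proof} contains the
whole proof. Section~\ref{sec.compare} checks our conventions against the explicit
formulas of~\cite{GY}. No result of that paper is used.

\section{Invariants}
\label{sec.inv}

Throughout, $q$ has odd order $n$, and
\[
\z=q^2,\qquad p=\z^m,\qquad (x;\z)_l=\prod_{j=0}^{l-1}(1-\z^jx),\qquad
\one=(1,\dots,1)^t \,.
\]

\subsection{The 1-loop invariant}
\label{sub.1loop}

Consider an ideal triangulation of a one-cusped hyperbolic 3-manifold $M$ with $N$
tetrahedra. The three pairs of opposite edges of the $i$-th tetrahedron carry the
shapes $z_i$, $z_i'=1/(1-z_i)$ and $z_i''=1-1/z_i$ of the complete structure, whose
logarithms add up to $\pi\ii$. The gluing equations~\cite{NZ} say that the logarithms
of the shapes add up to $2\pi\ii$ around each of the $N$ edges, and to $l\pi\ii$ on one
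side of a peripheral curve, drawn as an edge path with $l$ vertices in the
triangulation of the cusp. Omit one edge equation, put \emph{half} of the longitude
equation last, and eliminate $\log z''$. The result is a system
\begin{equation}
\label{eq.NZ}
A\log z'+B\log z=\pi\ii\,\nu
\end{equation}
with $N\times N$ matrices $A$ and $B$. A flattening is a pair $f,f'\in\BZ^N$ with
$Af'+Bf=\nu$. When $\frac12B$ is unimodular, put
\begin{equation}
Q=2B^{-1}A,\qquad \eta=2B^{-1}\nu,\qquad \beta=2B^{-1}e_N \,,
\end{equation}
where $e_N=(0,\dots,0,1)^t$.

The cyclic quantum dilogarithm at $\z^{-1}=e^{2\pi\ii h/n}$ and its normalized $n$-th
root satisfy
\begin{equation}
\label{eq.D}
D(x)=\prod_{j=1}^{n-1}(1-\z^{-j}x)^j=\prod_{l=0}^{n-1}(\z x;\z)_l,\qquad
\calD(x)^n=\kappa D(x),\qquad \kappa=e^{-\pi\ii n\,s(h,n)} \,.
\end{equation}
Here $s(h,n)=\sum_{j=1}^{n-1}\frac jn\big(\frac{hj}n-\lfloor\frac{hj}n\rfloor-\frac12\big)$
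is the Dedekind sum. We need only that $\kappa^{12}=1$, which holds because
\begin{equation}
\label{eq.ded}
6n\,s(h,n)=h(n-1)(2n-1)-\tfrac32n(n-1)-6\textstyle\sum_j j\lfloor hj/n\rfloor\in\BZ \,.
\end{equation}

\begin{definition}[{\cite{DG}, \cite[Defn.2.1]{GY}}]
\label{def.1loop}
With $\theta_i=\exp(\frac1n\log z_i')$, the 1-loop invariant is given by
\begin{align}
\label{eq.tau}
\frac{\tau_{M,\lambda,m}(\z)}{\tau_{M,\lambda}(1)}
&=C\sum_{k\in(\BZ/n\BZ)^N}W(k),\qquad
C=\prod_{i=1}^N (z_i')^{\frac{n-1}{2n}f_i}\,z_i^{-\frac{n-1}{2n}f_i'}\,
\calD(\theta_i^{-1}),\\
\label{eq.W}
W(k)&=n^{-N/2}(-q)^{k^t\eta}\,\z^{k^tQk-mk^t\beta}
\prod_{i=1}^N\frac{\theta_i^{-(Qk)_i}}{(\z\theta_i^{-1};\z)_{2k_i}} \,.
\end{align}
\end{definition}

The constant $\tau_{M,\lambda}(1)$ is a factor of both sides of~\eqref{eq.main}, so its
value will not matter.

\subsection{The layered triangulation}
\label{sub.layered}

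We recall the construction from~\cite[Sec.2--3]{Gu}. A pA map of
$\Sigma=(\BR^2\setminus\BZ^2)/\BZ^2$ is conjugate, as a mapping class, to
$\pm\vphi_1\cdots\vphi_N$, where the word contains both of the letters
\[
L=\begin{pmatrix}1&0\\1&1\end{pmatrix},\qquad R=\begin{pmatrix}1&1\\0&1\end{pmatrix}.
\]
Extend the word periodically and define $g_0=I$ and $g_i=g_{i-1}\vphi_i$ for $i\in\BZ$.
Let $\Sigma_i$ be the triangulation of $\Sigma$ whose edges $X_i,Y_i,Z_i$ have
directions $g_i(1,1)^t$, $g_i(1,0)^t$, $g_i(0,1)^t$. It arises from $\Sigma_{i-1}$ by a
flip which creates $X_i$:
\begin{equation}
\label{eq.flip}
\begin{aligned}
\vphi_i&=L: &\quad& Y_{i-1}\text{ is deleted}, &\quad Y_i&=X_{i-1}, &\quad Z_i&=Z_{i-1},\\
\vphi_i&=R: && Z_{i-1}\text{ is deleted}, & Y_i&=Y_{i-1}, & Z_i&=X_{i-1}.
\end{aligned}
\end{equation}
This flip is a tetrahedron $\Delta_i$ lying above $\Sigma_{i-1}$ and below $\Sigma_i$.
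Its two \emph{diagonals}, the deleted and the created edge, carry the shape $z_i'$. Two
of its other edges are glued to $Y_i$ and carry $z_i$, and the last two are glued to
$Z_i$ and carry $z_i''$. Since both letters occur, every edge is created once and
deleted once.

The $\Delta_i$ triangulate the cyclic cover $\Sigma\times\BR$ of $M_\vphi$. They descend
to a triangulation of $M_\vphi$ with $N$ tetrahedra, all positively oriented in the
complete structure~\cite{Gu}. We read its gluing equations in the cover, with the
shapes indexed by $\BZ/N\BZ$. The map $-I$ preserves every edge and every labeled
tetrahedron, so the sign of $\vphi$ plays no role.

The longitude is the boundary of $\Sigma_0$. As an edge path it has six vertices, the
ends of $X_0,Y_0,Z_0$, so its halved equation is
\begin{equation}
\label{eq.long}
-\sum_{e\in\{X_0,Y_0,Z_0\}}
\big(\text{sum of the log-shapes at $e$ below $\Sigma_0$}\big)=-3\pi\ii \,.
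\end{equation}
The overall sign is the orientation of $\lambda$ used in~\cite{GY}; see
Section~\ref{sub.conv}. As in the proof given there, $\tau_{M_\vphi,\lambda,m}$ is
evaluated on this triangulation with these labels. Its independence of the
triangulation is a separate matter, which we neither use nor prove.

\subsection{The BWY invariant}
\label{sub.BWY}

The Chekhov--Fock algebra of $\Sigma_i$ has one invertible generator for each edge,
with relations $XY=\z^2YX$, $YZ=\z^2ZY$ and $ZX=\z^2XZ$. Following~\cite[Sec.3.4]{GY},
the complete structure and the puncture weight $p$ determine a representation on
functions $\phi:\BZ/n\BZ\to\BC$, in which the generators act by
\begin{equation}
\label{eq.rep}
(\sX_i\phi)(k)=a_i\z^{-2k}\phi(k),\qquad (\sY_i\phi)(k)=b_i\,\phi(k+1),\qquad
\sX_i\sY_i\sZ_i=\z p \,,
\end{equation}
where
\begin{equation}
\label{eq.ab}
a_i=-q^{-1}\theta_i,\qquad
b_{i-1}=\begin{cases}a_i^{-1},&\vphi_i=L,\\ p\,a_{i-1}^{-1}a_i,&\vphi_i=R.\end{cases}
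\end{equation}
Let $\psi(t)=(1+qt)(1+q^3t)$. An intertwiner of the $i$-th flip is an invertible matrix
$H_i$ which realizes the quantum change of coordinates, that is,
\begin{equation}
\label{eq.int}
\begin{aligned}
\vphi_i&=L: &\quad H_i\sX_i&=\sY_{i-1}^{-1}H_i,
&\quad H_i\sY_i&=\psi(\sY_{i-1})\,\sX_{i-1}H_i,\\
\vphi_i&=R: & H_i\sX_i&=\sZ_{i-1}^{-1}H_i,
& H_i\sY_i&=\psi(\sZ_{i-1})\,\sY_{i-1}H_i.
\end{aligned}
\end{equation}
There is no third condition, because flips fix the central element $XYZ$. We will see
that $H_i$ exists and is unique up to a scalar.

\begin{definition}[{\cite{BWY}, \cite[Defn.3.5]{GY}}]
\label{def.BWY}
The BWY invariant, well-defined up to an $n$-th root of unity, is
\begin{equation}
T_{\vphi,m}(q)=\tr(H)/\det(H)^{1/n},\qquad H=H_1\cdots H_N \,.
\end{equation}
\end{definition}

\section{Equality of the two invariants}
\label{sec.proof}

To treat the two letters together, put
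\[
(r_i,\eps_i)=(0,1)\quad\text{if }\vphi_i=L,\qquad\qquad
(r_i,\eps_i)=(1,-1)\quad\text{if }\vphi_i=R \,.
\]

\subsection{The classical flip}
\label{sub.classical}

\begin{lemma}
\label{lem.Q}
The matrix $\frac12B$ is unimodular, $(f,f')=(0,\one)$ is a flattening, and
\begin{equation}
\label{eq.Q}
(Qu)_i=\eps_iu_{i-1}+(r_i+r_{i+1})u_i+\eps_{i+1}u_{i+1},\qquad
\beta_i=r_i-r_{i+1},\qquad \eta=Q\one
\end{equation}
for every vector $u$ indexed by $\BZ/N\BZ$.
\end{lemma}

\begin{proof}
Each edge of $\Sigma_i$ is a diagonal of exactly one tetrahedron below $\Sigma_i$ and
exactly one above. Hence the edge equations and~\eqref{eq.long} hold when the
logarithms of $z',z,z''$ are replaced by $\pi\ii,0,0$. This says that $\nu=A\one$.

Now replace the logarithms of $z_i',z_i,z_i''$ by the labels $u_i,v_i,-u_i-v_i$, where
$u_i$ and $v_i$ are indeterminates indexed by $\BZ/N\BZ$. The left sides of our $N$
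equations become the entries of $Au+Bv$. Call the last entry $\Lambda$, and write
$\equiv$ for congruence modulo integer combinations of the other entries. The labels
around any edge have sum $\equiv0$. This includes the omitted edge, because the six
labels of each tetrahedron have sum zero.

Let $x_i,y_i,w_i$ be the sums of the labels below $\Sigma_i$ at $X_i,Y_i,Z_i$. Then
$x_i=u_i$, and $x_0+y_0+w_0=-\Lambda$ by~\eqref{eq.long}. In the $i$-th flip, the deleted
edge carries a sum $\equiv-u_i$, since the only label above it is $u_i$. The created
edge carries $u_i$, and the other two edges gain $2v_i$ and $-2u_i-2v_i$. The total
does not change, so $x_i+y_i+w_i\equiv-\Lambda$ for all $i$. Therefore~\eqref{eq.flip}
gives
\begin{equation}
\label{eq.add}
\begin{aligned}
\vphi_i&=L: &\quad y_{i-1}&\equiv-u_i, &\quad y_i&=u_{i-1}+2v_i,\\
\vphi_i&=R: & y_{i-1}&\equiv-\Lambda-u_{i-1}+u_i, & y_i&=y_{i-1}+2v_i.
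\end{aligned}
\end{equation}
Computing $y_i$ from the flip $i$ and from the flip $i+1$, we obtain
\[
\eps_iu_{i-1}+r_i(u_i-\Lambda)+2v_i\;\equiv\;y_i\;\equiv\;
-r_{i+1}(u_i+\Lambda)-\eps_{i+1}u_{i+1} \,.
\]
If $Q$ and $\beta$ are defined by~\eqref{eq.Q}, this reads
$(Qu)_i+2v_i\equiv\beta_i\Lambda$. In other words, there is an integer matrix $U$ with
\[
UA=Q,\qquad UB=2I,\qquad Ue_N=\beta \,.
\]
The matrix $B$ is even, since the labels containing $v_i$ come in equal pairs glued to
the same edge. So $\frac12B$ is unimodular and $U=2B^{-1}$, and finally
$\eta=U\nu=UA\one=Q\one$.
\end{proof}

By~\eqref{eq.Q}, the matrix $Q$ is symmetric, with quadratic form
\begin{equation}
\label{eq.S}
k^tQk=\sum_{i=1}^NS_i(k_{i-1},k_i),\qquad S_i(j,l)=r_i(j^2+l^2)+2\eps_ijl \,.
\end{equation}
Multiplying~\eqref{eq.NZ} by $2B^{-1}$ and exponentiating gives
\begin{equation}
\label{eq.glue}
z_i^2\prod_{j=1}^N(-z_j')^{Q_{ij}}=1 \,.
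\end{equation}

\subsection{The quantum flip}
\label{sub.quantum}

Equation~\eqref{eq.ab} says that $b_{i-1}=(p/a_{i-1})^{r_i}a_i^{-\eps_i}$. Put
\begin{equation}
\label{eq.c}
c_i=a_{i-1}^{\eps_i}(p\,a_i)^{r_i}b_i^{-1}=p^{\beta_i}\prod_{j=1}^Na_j^{Q_{ij}} \,,
\end{equation}
where the second equality is~\eqref{eq.Q}. Since $p^n=1$ and $a_j^n=-z_j'$,
Equation~\eqref{eq.glue} gives $c_i^n=z_i^{-2}$. Since $1-\theta_i^{-n}=z_i\neq0$, the
symbols $(\z\theta_i^{-1};\z)_l$ are nonzero and satisfy
\begin{equation}
\label{eq.per}
(\z\theta_i^{-1};\z)_{l+n}=z_i\,(\z\theta_i^{-1};\z)_l \,.
\end{equation}
It follows that the expression
\begin{equation}
\label{eq.H}
H_i(j,k)=\frac1{\sqrt n}\,\frac{\z^{S_i(j,k)}\,c_i^{-k}}{(\z\theta_i^{-1};\z)_{2k}}
\end{equation}
depends only on $j$ and $k$ modulo $n$.

\begin{lemma}
\label{lem.H}
The solutions of~\eqref{eq.int} are the scalar multiples of the matrix~\eqref{eq.H}.
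This matrix is invertible, and
\begin{equation}
\label{eq.det}
\det H_i=\delta_i\,\frac{z_i^{(n-1)/2}}{D(\theta_i^{-1})},\qquad \delta_i^{12}=1 \,.
\end{equation}
\end{lemma}

\begin{proof}
In the second column of~\eqref{eq.int}, move $\psi$ to the far right, using first the
commutation relations and then the first column. Eliminate $\sZ_{i-1}$
by~\eqref{eq.rep}. With $\Psi=\psi(\z^{-2}\sX_i^{-1})$, we obtain the equivalent system
\begin{equation}
\label{eq.mult}
\begin{aligned}
\vphi_i&=L: &\quad \sY_{i-1}H_i&=H_i\sX_i^{-1},
&\quad H_i\sY_i&=\sX_{i-1}H_i\Psi,\\
\vphi_i&=R: & \sY_{i-1}H_i&=\z p\,\sX_{i-1}^{-1}H_i\sX_i,
& H_i\sY_i&=\sY_{i-1}H_i\Psi,
\end{aligned}
\end{equation}
which is the operator form of~\eqref{eq.add}. In the second row, substitute the first
equation into the second. Every right side is then $H_i$ multiplied by diagonal
matrices, while the $(j,k)$ entries of the left sides are $b_{i-1}H_i(j+1,k)$ and
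$b_iH_i(j,k-1)$. For either letter, the system becomes
\begin{align*}
H_i(j+1,k)&=\z^{r_i(2j+1)+2\eps_ik}\,H_i(j,k),\\
H_i(j,k-1)&=\z^{-r_i(2k-1)-2\eps_ij}\,c_i\,
(1-\z^{2k-1}\theta_i^{-1})(1-\z^{2k}\theta_i^{-1})\,H_i(j,k) \,.
\end{align*}
These recursions determine $H_i$ from one entry, and~\eqref{eq.H} solves them.

For the determinant, write $H_i=G^{r_i}F^{\eps_i}G^{r_i}E_i$, where
\[
F=n^{-1/2}(\z^{2jk})_{j,k},\qquad G=\diag(\z^{k^2}),\qquad
E_i=\diag\big(c_i^{-k}/(\z\theta_i^{-1};\z)_{2k}\big) \,.
\]
The matrix $F^2$ is the permutation $k\mapsto-k$, so $(\det F)^4=1$. Also
$(\det G)^6=\z^{n(n-1)(2n-1)}=1$. Hence $\delta_i=(\det F)^{\eps_i}(\det G)^{2r_i}$ is a
12th root of unity. As $k$ runs from $0$ to $n-1$, the number $2k$ meets each residue
modulo $n$ once, and exceeds $n$ exactly $(n-1)/2$ times. So~\eqref{eq.per}
and~\eqref{eq.D} give
\[
\prod_{k=0}^{n-1}(\z\theta_i^{-1};\z)_{2k}=z_i^{(n-1)/2}D(\theta_i^{-1}),
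\qquad\text{while}\qquad \prod_{k=0}^{n-1}c_i^{-k}=(c_i^n)^{-(n-1)/2}=z_i^{n-1} \,.
\]
The second product divided by the first is $\det E_i$, and~\eqref{eq.det} follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm.1}}
\label{sub.thm1}

Let $k\in\{0,\dots,n-1\}^N$ and $k_0=k_N$. Since $Q$ is symmetric and $Q\one=\eta$,
Equation~\eqref{eq.c} with $p=\z^m$ and $a_j=-q^{-1}\theta_j$ gives
\[
\prod_{i=1}^Nc_i^{-k_i}=\z^{-mk^t\beta}(-q)^{k^t\eta}\prod_{j=1}^N\theta_j^{-(Qk)_j} \,.
\]
Together with~\eqref{eq.S} and~\eqref{eq.H}, this shows that
\begin{equation}
\label{eq.terms}
\prod_{i=1}^NH_i(k_{i-1},k_i)=W(k) \,.
\end{equation}
The sum of the left side over $k$ is $\tr H$. Thus~\eqref{eq.main} holds with
$\omega=C\det(H)^{1/n}$. For the flattening $(0,\one)$, Equations~\eqref{eq.D}
and~\eqref{eq.det} give
\[
\omega^n=C^n\det H=\prod_{i=1}^N\kappa\,\delta_i \,,
\]
which is a 12th root of unity. \qed

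\begin{remark}
\label{rem.more}
Two refinements cost little more.
\begin{enumerate}
\item
One has $\omega^{6n}=1$, as also follows from~\cite[Prop.3.7]{GY}. Indeed, $F^2$ is a
product of $(n-1)/2$ transpositions, so $\delta_i^6=(-1)^{(n-1)/2}$,
and~\eqref{eq.ded} shows that $\kappa^6$ is the same sign. The cited proposition also
evaluates $\omega^n$ by Jacobi symbols and Dedekind sums. That formula is not part of
Theorem~\ref{thm.1}, and we do not rederive it.
\item
Any flattening may be used. If $(f,f')$ is one, then $Q(f'-\one)=-2f$. Pairing the
equation $Q(\log z'-\pi\ii\one)+2\log z=0$ with $f'-\one$ gives
\[
f^t\log z'-(f'-\one)^t\log z=\pi\ii\,f^t\one \,,
\]
so $C$ changes by a $2n$-th root of unity.
\end{enumerate}
\end{remark}

\section{Conventions and an example}
\label{sec.compare}

\subsection{The explicit formulas of Garoufalidis--Yu}
\label{sub.conv}

The paper~\cite{GY} works with a particular longitude equation and particular
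intertwiners. We check that they give the same invariants as ours, with the same sign
of $m$.

For the longitude, the word is rotated there so that $\vphi_N=R$ and $\vphi_1=L$. Then
$\beta_N=1$, and the proof of Lemma~\ref{lem.Q} gives
\[
\Lambda\equiv-u_{N-1}+u_N+u_1+2v_N \,.
\]
The right side is the last row of $(A|B)$ in~\cite[Sec.3.2]{GY}. Adding edge equations
to the last equation multiplies $A$, $B$ and $\nu$ on the left by a unimodular matrix
which fixes $e_N$. This changes neither $Q$, $\eta$, $\beta$ nor the flattenings.

The representations of~\cite[Sec.3.3]{GY} are those of~\eqref{eq.rep}, written in a
basis indexed by $l=-2k$. The intertwiners specified in~\cite[Sec.3.4]{GY} have
$(l',l)$ entries
\[
n^{-1/2}q^{l'l}\,d_i^{\,l}\,(\theta_i^{-1};\z^{-1})_l\quad\text{for }L,\qquad
n^{-1/2}q^{(l'-l)^2/2}\,d_i^{\,l}\,(\theta_i^{-1};\z^{-1})_l\quad\text{for }R,
\]
where $d_i$ is a certain square root of $a_{i-1}/b_i$ or of $b_{i-1}/b_i$,
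respectively. In both cases $d_i^2=c_i$. With the usual convention
$(x;\z^{-1})_{-2k}=1/(\z x;\z)_{2k}$, the entry at $(-2j,-2k)$ is exactly~\eqref{eq.H}.

\subsection{The word $LLR$}
\label{sub.LLR}

Here $r=(0,0,1)$ and $\eps=(1,1,-1)$, and~\eqref{eq.Q} gives
\[
Q=\begin{pmatrix}0&1&1\\1&1&-1\\1&-1&1\end{pmatrix},\qquad
\eta=\begin{pmatrix}2\\1\\1\end{pmatrix},\qquad
\beta=\begin{pmatrix}0\\-1\\1\end{pmatrix}.
\]
The data obtained from the cusp triangulation in~\cite[Ex.3.1]{GY} are
\[
A=\begin{pmatrix}0&1&1\\2&0&0\\1&-1&1\end{pmatrix},\qquad
B=\begin{pmatrix}2&0&0\\0&2&2\\0&0&2\end{pmatrix},\qquad
\nu=\begin{pmatrix}2\\2\\1\end{pmatrix},
\]
and indeed $BQ=2A$, $B\eta=2\nu$ and $B\beta=2e_3$.

\end{document}
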